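\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\free}{\operatorname{free}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cA}{\mathsf A}
\newcommand{\cB}{\mathsf B}
\newcommand{\eps}{\varepsilon}

\title{Generalized signotopes, templates and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalized signotopes, or interior triple systems in Knuth's terminology, are
the orientations of the triples of a set that contain no coherently oriented
tetrahedron. There are $2^{(\gamma+o(1))\binom n3}$ of them on $n$ elements,
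for an unknown constant $\gamma$. The best known construction gives
$\gamma\ge1/4$.

We show that $1/4$ is not the true value: $\gamma\ge348/1303>0.267$. The
construction is explicit and is verified by hand. We also give a short entropy
proof that $\gamma$ is the solution of a Tur\'an-type problem, which implies
$\gamma\le0.2871$.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

A set of points in general position in the plane gives each of its triples an
orientation, clockwise or counterclockwise. If the triangles $abd$, $bcd$ and
$cad$ are counterclockwise, then so is $abc$. Knuth \cite[Section 3]{Knuth}
studied the abstract orientations that obey this one rule, and called them
\emph{interior triple systems}. They were found again by Bergold, Felsner,
Scheucher, Schr\"oder and Steiner \cite{BFSSS}, who showed that every simple
drawing of a complete graph gives rise to one and named them \emph{generalized
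signotopes}. They also occur, as \emph{total $3$-orders}, in work on families
of convex sets \cite{ADKP}. One may regard them as the analogue for triples of
transitive tournaments.

How many generalized signotopes are there? Let $g(n)$ be their number on $n$
labelled elements. It is shown in \cite[Section 6.3]{BFSSS} that
\begin{equation}\label{old}
 \tfrac14-o(1)\le \frac{\log_2 g(n)}{\binom n3}\le c+o(1),
 \qquad c\approx0.8352 .
\end{equation}
The lower bound comes from a recursive tripartite construction; see also
\cite[Section 3]{Knuth}. The upper bound comes from Shearer's lemma and the
value of $g(7)$. We know of no earlier improvement of the lower bound. The
constant $1/4$ is a natural candidate for the truth, since quite different
constructions attain it (Examples \ref{E:tri} and \ref{E:circle}). Our main
result is that it is too small.

\begin{theorem}\label{T:main}
The limit $\gamma:=\lim_{n\to\infty}\log_2g(n)/\binom n3$ exists, and
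\begin{equation}\label{new}
 0.26707\ldots=\frac{348}{1303}\le\gamma\le0.2871 .
\end{equation}
Moreover, $g(n)\ge2^{\frac{348}{1303}\binom n3}$ for every $n\ge3$.
\end{theorem}

The new part is the lower bound, whose proof is self-contained. The upper
bound relies on a theorem of Baber and Talbot \cite{BT}; its status is
discussed in Remark \ref{R:credit}. We do not determine $\gamma$.

\subsection{Preliminaries}

Write $[n]:=\{1,\dots,n\}$, and let $V$ be a finite set. A map $\tau$ from the
ordered triples of distinct elements of $V$ to $\{+1,0,-1\}$ is
\emph{alternating} if it changes sign whenever two arguments are exchanged.
For distinct $a,b,c,d\in V$, put
\begin{equation}\label{bd}
 \partial\tau(a,b,c,d):=
 \bigl(\tau(a,b,c),\,-\tau(a,b,d),\,\tau(a,c,d),\,-\tau(b,c,d)\bigr).
\end{equation}
We call the set $\{a,b,c,d\}$ \emph{mixed} if both $+1$ and $-1$ occur in this
vector. Exchanging two neighbouring arguments of $\partial\tau$ permutes the
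four entries and negates all of them. Hence the order of $a,b,c,d$ plays no
role in the definition.

A \emph{generalized signotope} on $V$ is an alternating map $\chi$ with values
$\pm1$ for which every $4$-set is mixed. In other words, the sequence
$\chi(a,b,c)$, $\chi(a,b,d)$, $\chi(a,c,d)$, $\chi(b,c,d)$ is never
${+}{-}{+}{-}$ or ${-}{+}{-}{+}$. This is the definition in \cite{BFSSS}.

A \emph{template} on $V$ is an alternating map $\tau$ with values in
$\{+1,0,-1\}$ for which every $4$-set is mixed. An unordered triple is
\emph{free} if $\tau$ vanishes on it, and $\free(\tau)$ is the number of free
triples. We let
\[
 \varphi(n):=\max\{\free(\tau):\tau\text{ is a template on }[n]\}.
\]
A \emph{completion} of an alternating map $\tau$ is an alternating map with
values $\pm1$ that agrees with $\tau$ wherever $\tau\ne0$.

\subsection{Templates and entropy}

Every completion of a template is a generalized signotope. To first order in
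the exponent, a single template accounts for the whole count.

\begin{theorem}\label{T:var}
We have $g(n)\ge2^{\varphi(n)}$ for all $n$, and
\begin{equation}\label{var}
 \lim_{n\to\infty}\frac{\log_2g(n)}{\binom n3}
 =\lim_{n\to\infty}\frac{\varphi(n)}{\binom n3}
 =\inf_{n\ge3}\frac{\varphi(n)}{\binom n3}.
\end{equation}
\end{theorem}

For a family $\mathcal F$ of $3$-graphs, let $\ex(n,\mathcal F)$ be the largest
number of edges in a $3$-graph on $n$ vertices with no subgraph in
$\mathcal F$, and let $\pi(\mathcal F):=\lim\ex(n,\mathcal F)/\binom n3$ be its
Tur\'an density. Let $K_4^-$ be the $3$-graph with four vertices and three
edges. Let $H_6$ be the $3$-graph on $\{a,b,p,q,r,s\}$ with the ten edges
\begin{equation}\label{H6}
 abp,\ abq,\ aps,\ aqr,\ ars,\ bpr,\ bqs,\ brs,\ pqr,\ pqs .
\end{equation}
Frankl and F\"uredi \cite{FF} used iterated blow-ups of $H_6$ to show that
$\pi(K_4^-)\ge2/7$. Baber and Talbot \cite{BT} proved, by a flag algebra
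computation, that
\begin{equation}\label{BT}
 \pi(K_4^-)\le0.2871 .
\end{equation}

\begin{theorem}\label{T:turan}
The $3$-graph of free triples of a template contains neither $K_4^-$ nor
$H_6$. Consequently $\gamma\le\pi(\{K_4^-,H_6\})\le\pi(K_4^-)$.
\end{theorem}

\begin{remark}\label{R:credit}
Theorem \ref{T:var} is a case of a known principle for hereditary classes; see
Pr\"omel and Steger \cite{PS} for graphs, Dotson and Nagle \cite{DN} for
hypergraphs, and Terry \cite{Terry} for relational structures. We include a
short direct proof. It selects a conditioning by the pigeonhole argument known
as correlation rounding \cite{RT}. The entropy is then bounded by the Tur\'an
density of the part that remains random, as is done for graphons in
\cite{HJS}.

Given the principle, the inequality $\gamma\le\pi(K_4^-)$ is immediate. We
recall seeing the resulting numerical bound attributed to J.~Balogh, although
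we cannot supply a reference, and we claim no novelty for it.
\end{remark}

\subsection{Templates with many free triples}

By Theorem \ref{T:turan}, the Frankl--F\"uredi construction cannot be turned
into a template. The obstruction is one of parity, and it disappears when a
single edge of $H_6$ is deleted (Example \ref{E:six}). In a blow-up it is
better to share the deletion between the two edges $abp$ and $abq$. We
interleave the copies of $a$ and $b$ along a line, and let the order of a pair
decide whether it forms a free triple with $p$ or with $q$. This makes room
for new free triples inside the line, and yields the following inequality.

\begin{theorem}\label{T:rec}
For all positive integers $k,u,v$,
\begin{equation}\label{rec}
\begin{split}
 \varphi(2k+2u+2v)\ge{}&\frac{k^3-k}3+k^2u+2k(2uv+v^2)+2u^2v\\
 &+2\varphi(u)+2\varphi(v).
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
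Theorem \ref{T:main} uses the proportions $k:u:v=3:3:4$. These are convenient
but not quite optimal; for instance $30:31:39$ gives $\gamma>0.26709$. We do
not know whether a different construction does substantially better, nor
whether $\gamma<2/7$.
\end{remark}

Theorems \ref{T:var} and \ref{T:turan} are proved in Section \ref{sec:upper},
and Theorems \ref{T:rec} and \ref{T:main} in Section \ref{sec:lower}.

\section{Examples}

The first two examples show where the constant $1/4$ comes from. The third
already exceeds it.

\begin{example}[Three parts]\label{E:tri}
On three elements, $\tau=0$ is a template. Substituting a template on $m$
elements for each of the three (Lemma \ref{L:subst} below) gives
$\varphi(3m)\ge m^3+3\varphi(m)$. By \eqref{var}, this means
$27\gamma\ge6+3\gamma$, that is, $\gamma\ge1/4$. This is the lower bound in
\eqref{old}.
\end{example}

\begin{example}[Points on a circle]\label{E:circle}
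Let $n$ be odd, and let $V$ be the vertex set of a regular $n$-gon. Declare a
triple free if its triangle contains the centre, and give all other triples
their orientation in the plane. Suppose that $a,b,c,d$ are in counterclockwise
order. The triangles $abc$ and $acd$ have disjoint interiors, so at most one
of them is free, and \eqref{bd} contains $+1$. In the same way $abd$ and $bcd$
provide a $-1$. Hence this is a template. Its free triples form a $3$-graph
considered in \cite{FF}, with $(n^3-n)/24$ edges. Again we obtain
$\gamma\ge1/4$.

In both examples there is a tournament in which every free triple is a cyclic
triangle. A tournament on $n$ vertices has at most $(n^3-n)/24$ cyclic
triangles, so no template with this property can improve on $1/4$.
\end{example}

\begin{example}[Six elements]\label{E:six}
Apply Lemma \ref{L:line} below to a line with two elements $a<b$, coloured
$\cA$ and $\cB$ respectively. The result is a template on $\{a,b,p,q,r,s\}$
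whose free triples are the nine triples in \eqref{H6} other than $abq$. By
Lemma \ref{L:subst}, $\varphi(6m)\ge9m^3+6\varphi(m)$. Hence
$216\gamma\ge54+6\gamma$, and
\[
 \gamma\ge\frac9{35}=0.2571\ldots>\frac14 .
\]
\end{example}

\section{Some auxiliary facts}

We collect three elementary properties of templates.

\begin{lemma}\label{L:compl}
An alternating map $\tau$ is a template if and only if all its completions are
generalized signotopes.
\end{lemma}

\begin{proof}
A mixed $4$-set stays mixed in every completion. Conversely, if some $4$-set is
not mixed, then the nonzero entries of \eqref{bd} are equal. The four entries
belong to four different triples, so we can fill in the zeros to make all four
equal. Any completion extending this choice fails to be a generalized
signotope.
\end{proof}

\begin{lemma}\label{L:mono}
The ratio $\varphi(n)/\binom n3$ is non-increasing for $n\ge3$.
\end{lemma}

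\begin{proof}
Let $\tau$ be a template on $n\ge4$ elements. Deleting any one element leaves a
template, and each free triple survives $n-3$ of the $n$ possible deletions.
Thus $(n-3)\varphi(n)\le n\varphi(n-1)$, which is the assertion.
\end{proof}

\begin{lemma}\label{L:subst}
Let $\tau$ be a template on $V$, and let $\tau_i$, $i\in V$, be templates on
pairwise disjoint sets $V_i$. Then there is a template $\tau'$ on
$\bigcup_iV_i$ with
\[
 \free(\tau')=\sum_{\{i,j,l\}\text{ free in }\tau}|V_i|\,|V_j|\,|V_l|
 +\sum_{i\in V}\free(\tau_i).
\]
\end{lemma}

\begin{proof}
Choose a linear order on each class $V_i$. Define the alternating map $\tau'$
by
\[
 \tau'(x,y,z):=
 \begin{cases}
  \tau(i,j,l), & x\in V_i,\ y\in V_j,\ z\in V_l,\ i,j,l\text{ distinct},\\
  \tau_i(x,y,z), & x,y,z\in V_i,\\
  +1, & x,y\in V_i,\ x<y,\ z\notin V_i .
 \end{cases}
\]
The formula for $\free(\tau')$ is clear.

A $4$-set that meets four classes, or lies in one class, is mixed by
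assumption. If some class contains exactly two of its elements $x<y$, and the
others are $z$ and $w$, then $\partial\tau'(x,y,z,w)$ begins with $+1,-1$. If
some class contains exactly three of its elements $x<y<z$, and the fourth is
$w$, then the second and third entries of $\partial\tau'(x,y,z,w)$ are $-1$ and
$+1$. So every $4$-set is mixed.
\end{proof}

\section{Number of generalized signotopes and conditional entropy}

We write $\Ent$ for Shannon entropy, measured in bits. If $Y$ is a generalized
signotope on a set of integers and $T=\{a,b,c\}$ with $a<b<c$, we put
$Y_T:=Y(a,b,c)$. For a random generalized signotope $Y$, let
\[
 D(Y):=\sum_T\Ent(Y_T)-\Ent(Y).
\]
Then $D(Y)\ge0$, with equality exactly when the variables $Y_T$ are
independent. The first lemma says that nearly independent signs cannot carry
much more entropy than a template does.

\begin{lemma}\label{L:compact}
For every $m\ge4$ and $\eps>0$ there is $K\ge0$ such that every random
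generalized signotope $Y$ on $m$ elements satisfies
\[
 \Ent(Y)\le\varphi(m)+\eps+K\,D(Y).
\]
\end{lemma}

\begin{proof}
Suppose first that $D(Y)=0$. Define an alternating map $\tau$ that agrees with
$Y$ on the triples $T$ for which $Y_T$ is almost surely constant, and vanishes
on all other triples. By independence, every completion of $\tau$ is a value of
$Y$ with positive probability. Lemma \ref{L:compl} shows that $\tau$ is a
template, and so $\Ent(Y)\le\free(\tau)\le\varphi(m)$.

The possible laws of $Y$ form a finite-dimensional simplex, on which $\Ent$ and
$D$ are continuous. The laws with $\Ent(Y)\ge\varphi(m)+\eps$ form a compact
subset, and we have just seen that $D$ does not vanish there. Hence there is
$\delta>0$ with $D\ge\delta$ on this subset. Since always
$\Ent(Y)\le\binom m3$, we may take $K:=\binom m3/\delta$.
\end{proof}

Now let $X$ be a uniformly random generalized signotope on $[n]$, so that
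$\Ent(X)=\log_2g(n)$. For $0\le k\le n-3$, choose a triple $T$ and a $k$-set
$U\subseteq[n]\setminus T$, and define
\begin{equation}\label{hk}
 h_k:=\Ent\bigl(X_T\bigm| X_S:\ S\subseteq U\cup T,\ |S|=3,\ S\ne T\bigr).
\end{equation}
A relabelling of $[n]$ preserves the law of $X$, and acts on the variables
$X_S$ by a permutation together with fixed changes of sign. Therefore $h_k$
does not depend on the choice of $T$ and $U$. Conditioning reduces entropy, so
\begin{equation}\label{hmono}
 1\ge h_0\ge h_1\ge\dots\ge h_{n-3}\ge0 .
\end{equation}

\begin{lemma}\label{L:total}
For $0\le k\le n-3$ we have $\log_2g(n)\le kn^2+\binom n3h_k$.
\end{lemma}

\begin{proof}
Let $U:=[k]$, and let $Z$ consist of the variables $X_S$ with
$S\cap U\ne\emptyset$. There are at most $kn^2$ of them, so $\Ent(Z)\le kn^2$.
If $T$ is disjoint from $U$, then $Z$ includes all the conditioning variables
in \eqref{hk}, and thus $\Ent(X_T\mid Z)\le h_k$. The result follows from
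\[
 \Ent(X)\le\Ent(Z)+\sum_{T\cap U=\emptyset}\Ent(X_T\mid Z). \qedhere
\]
\end{proof}

\begin{lemma}\label{L:local}
Let $m$, $\eps$ and $K$ be as in Lemma \ref{L:compact}. If $k+m\le n$, then
\[
 h_k\le\frac{\varphi(m)+\eps}{\binom m3}+(K+1)(h_k-h_{k+m-3}).
\]
\end{lemma}

\begin{proof}
Choose disjoint sets $U,M\subseteq[n]$ with $|U|=k$ and $|M|=m$, and put
$N:=\binom m3$. Let $Y$ be the restriction of $X$ to $M$. Let $Z$ consist of
the variables $X_S$ with $S\subseteq U\cup M$ and $S\cap U\ne\emptyset$. As in
the preceding proof,
\begin{equation}\label{up}
 \sum_{T\subseteq M}\Ent(Y_T\mid Z)\le Nh_k .
\end{equation}
Next, expand $\Ent(Y\mid Z)$ by the chain rule, taking the triples of $M$ in
any order. The term belonging to $T$ is the entropy of $X_T$ given some of the
other triples of $U\cup M$. This is at least its entropy given all of them,
which is $h_{k+m-3}$. Hence
\begin{equation}\label{down}
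 \Ent(Y\mid Z)\ge Nh_{k+m-3}.
\end{equation}
Apply Lemma \ref{L:compact} to the conditional law of $Y$ given each value of
$Z$, and average. This gives
\[
 \Ent(Y\mid Z)\le\varphi(m)+\eps
 +K\Bigl(\sum_{T\subseteq M}\Ent(Y_T\mid Z)-\Ent(Y\mid Z)\Bigr).
\]
By \eqref{up} and \eqref{down}, it follows that
\[
 Nh_{k+m-3}\le\varphi(m)+\eps+KN(h_k-h_{k+m-3}).
\]
Divide by $N$ and add $h_k-h_{k+m-3}$ to both sides.
\end{proof}

\section{Proofs of Theorems \ref{T:var} and \ref{T:turan}}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{T:var}]
A template $\tau$ has $2^{\free(\tau)}$ completions, so
$g(n)\ge2^{\varphi(n)}$ by Lemma \ref{L:compl}. The second equality in
\eqref{var} is Lemma \ref{L:mono}. It remains to bound $g(n)$ from above.

Fix $m\ge4$ and $\eps>0$, and take $K$ from Lemma \ref{L:compact}. Let $J$ be a
positive integer and let $n\ge Jm$. By \eqref{hmono}, the $J$ differences
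\[
 h_k-h_{k+m-3},\qquad k=0,\ m-3,\ \dots,\ (J-1)(m-3),
\]
have sum at most $1$. Choose $k$ for which the difference is at most $1/J$.
Then $k+m\le Jm\le n$, and Lemmas \ref{L:total} and \ref{L:local} give
\[
 \frac{\log_2g(n)}{\binom n3}\le
 \frac{Jmn^2}{\binom n3}+\frac{\varphi(m)+\eps}{\binom m3}+\frac{K+1}J .
\]
Let $n\to\infty$, then $J\to\infty$, and then $\eps\to0$. We obtain
\[
 \limsup_{n\to\infty}\frac{\log_2g(n)}{\binom n3}
 \le\frac{\varphi(m)}{\binom m3}
\]
for every $m\ge4$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:turan}]
Let $\tau$ be a template. The vector \eqref{bd} has at least two nonzero
entries, so no $4$-set contains three free triples. This excludes $K_4^-$.
Furthermore, if $xyz$ and $xyw$ are both free, then the first two entries of
$\partial\tau(x,y,z,w)$ vanish. The last two are therefore opposite and
nonzero, that is,
\begin{equation}\label{twofree}
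 \tau(x,z,w)=\tau(y,z,w)\ne0 .
\end{equation}

Suppose that all ten triples in \eqref{H6} are free. Put
$(z_0,\dots,z_4):=(p,q,s,b,r)$, with indices modulo $5$. For each $i$, the pair
$z_{i-1}z_{i+1}$ forms a free triple both with $z_i$ and with $a$. Indeed, for
$i=0,\dots,4$ these triples are
\[
 pqr,\,aqr;\qquad pqs,\,aps;\qquad bqs,\,abq;\qquad brs,\,ars;\qquad
 bpr,\,abp .
\]
Let $e_i:=\tau(z_i,z_{i+1},a)$. By \eqref{twofree},
\[
 0\ne e_{i-1}=\tau(z_{i-1},z_i,a)=\tau(z_{i+1},z_i,a)=-e_i
\]
for all $i$. Going once around the pentagon gives $e_0=-e_0$, a contradiction.

Thus $\varphi(n)\le\ex(n,\{K_4^-,H_6\})$, and the bound on $\gamma$ follows
from Theorem \ref{T:var}.
\end{proof}

\section{Proofs of Theorems \ref{T:rec} and \ref{T:main}}\label{sec:lower}

Let $L$ be a finite linearly ordered set, the \emph{line}, in which every
element is coloured $\cA$ or $\cB$. The colours of an increasing sequence in
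$L$ are read as a word. Let $P:=\{p,q,r,s\}$ be disjoint from $L$. We define an
alternating map $\tau$ on $L\cup P$ by four rules, one for each possible number
of arguments in $L$.

\begin{enumerate}
\item[(R1)] For $x<y<z$ in $L$, let $\tau(x,y,z):=0$ if the colours of $x,y,z$
are $\cA\cB\cA$ or $\cB\cA\cB$. Otherwise let $\tau(x,y,z):=+1$.

\item[(R2)] For $x<y$ in $L$ and $i\in P$, let $\tau(x,y,i):=0$ if the colours
of $x,y$ are $\cA\cB$ and $i=p$, or if they are $\cB\cA$ and $i=q$. Otherwise
let $\tau(x,y,i):=+1$.

\item[(R3)] For $x\in L$ and $i,j\in P$, the value $\tau(x,i,j)$ is given by
the table
\[
\begin{array}{c|cccccc}
 (i,j) & (p,q)&(p,r)&(p,s)&(q,r)&(q,s)&(r,s)\\ \hline
 x\text{ of colour }\cA & +1&+1&0&0&-1&0\\
 x\text{ of colour }\cB & -1&0&-1&+1&0&0
\end{array}
\]

\item[(R4)] Let $\tau(p,q,r):=0$, $\tau(p,q,s):=0$, $\tau(p,r,s):=+1$ and
$\tau(q,r,s):=+1$.
\end{enumerate}

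\begin{lemma}\label{L:line}
For every coloured line $L$, the map $\tau$ is a template.
\end{lemma}

\begin{proof}
We check that every $4$-set is mixed, according to how many of its elements lie
in $L$.

\smallskip
\emph{No element in $L$.} By (R4), $\partial\tau(p,q,r,s)=(0,0,+1,-1)$.

\smallskip
\emph{One element $x\in L$.} By (R3) and (R4), the vectors
$\partial\tau(x,i,j,l)$ have the following signs.
\[
\begin{array}{c|cccc}
 (i,j,l) & (p,q,r)&(p,q,s)&(p,r,s)&(q,r,s)\\ \hline
 \cA & (+,-,0,0)&(+,0,-,0)&(+,0,0,-)&(0,+,0,-)\\
 \cB & (-,0,+,0)&(-,+,0,0)&(0,+,0,-)&(+,0,0,-)
\end{array}
\]
Each of them contains both signs.

\smallskip
\emph{Two elements $x<y$ in $L$.} Let $i,j\in P$ be the other two. Then
\[
 \partial\tau(x,y,i,j)=
 \bigl(\tau(x,y,i),\,-\tau(x,y,j),\,\tau(x,i,j),\,-\tau(y,i,j)\bigr).
\]
If neither $xyi$ nor $xyj$ is free, this vector begins with $+1,-1$. By (R2),
at most one of the two is free, so we may assume that $xyi$ is free and $xyj$
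is not. The second entry is then $-1$, and we must find an entry $+1$.

If the colours of $x,y$ are $\cA\cB$, then $i=p$. For $j=q,r,s$ respectively,
(R3) gives
\[
 \tau(x,p,q)=+1,\qquad \tau(x,p,r)=+1,\qquad -\tau(y,p,s)=+1 .
\]
If the colours are $\cB\cA$, then $i=q$. For $j=p,r,s$ respectively, (R3) gives
\[
 \tau(x,q,p)=+1,\qquad \tau(x,q,r)=+1,\qquad -\tau(y,q,s)=+1 .
\]

\smallskip
\emph{Three elements $x<y<z$ in $L$.} Let $i\in P$ be the fourth. In
\[
 \partial\tau(x,y,z,i)=
 \bigl(\tau(x,y,z),\,-\tau(x,y,i),\,\tau(x,z,i),\,-\tau(y,z,i)\bigr),
\]
the first and third entries are $0$ or $+1$, and the other two are $0$ or $-1$.
If the first entry vanishes, then $x$ and $z$ have the same colour, so the
third entry is $+1$. The second and fourth entries cannot both vanish. For
that, the pairs $x,y$ and $y,z$ would both have to be coloured $\cA\cB$ (if
$i=p$) or both $\cB\cA$ (if $i=q$), and $y$ would have two colours.

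\smallskip
\emph{Four elements $w<x<y<z$ in $L$.} In
\[
 \partial\tau(w,x,y,z)=
 \bigl(\tau(w,x,y),\,-\tau(w,x,z),\,\tau(w,y,z),\,-\tau(x,y,z)\bigr),
\]
the first and third entries are again $0$ or $+1$, and the other two are $0$ or
$-1$. If the first entry vanishes, then $w$ and $y$ have the same colour, so
the third entry is $+1$. If the fourth entry vanishes, then $x$ and $z$ have
the same colour, so the second entry is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rec}]
Take $L:=[2k]$, with the odd numbers coloured $\cA$ and the even numbers
coloured $\cB$, and let $\tau$ be the template of Lemma \ref{L:line}. Apply
Lemma \ref{L:subst} as follows. Each element of $L$ remains a single element.
Each of $p$ and $q$ is replaced by a template on $u$ elements with $\varphi(u)$
free triples. Each of $r$ and $s$ is replaced by a template on $v$ elements
with $\varphi(v)$ free triples. The result is a template on $2k+2u+2v$
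elements. We count its free triples rule by rule.

Under (R1), a triple $x<y<z$ is free when both $x$ and $z$ differ in parity
from $y$. If $y=2j$ or $y=2j+1$, there are $j$ choices for $x$ and $k-j$
choices for $z$. The number of these triples is therefore
\[
 2\sum_{j=0}^kj(k-j)=\frac{k^3-k}3 .
\]
Under (R2), each of the $k^2$ pairs of elements of $L$ with different colours
forms a free triple with exactly one of $p$ and $q$. This contributes $k^2u$.

Under (R3), an element of colour $\cA$ forms free triples with $ps$, $qr$ and
$rs$, and an element of colour $\cB$ does so with $pr$, $qs$ and $rs$. Each of
the $2k$ elements of $L$ thus contributes $2uv+v^2$.

Under (R4), the triples $pqr$ and $pqs$ contribute $2u^2v$. Finally, the four
substituted templates contribute $2\varphi(u)+2\varphi(v)$. The sum of these
terms is the right-hand side of \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
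The limit $\gamma$ exists by Theorem \ref{T:var}, and $\gamma\le0.2871$ by
Theorem \ref{T:turan} and \eqref{BT}.

For the lower bound, take $k=u=3m$ and $v=4m$ in \eqref{rec}. This gives
\begin{align*}
 \varphi(20m)&\ge(9m^3-m)+27m^3+240m^3+72m^3+2\varphi(3m)+2\varphi(4m)\\
 &=348m^3-m+2\varphi(3m)+2\varphi(4m).
\end{align*}
By \eqref{var}, $\varphi(n)=(\gamma+o(1))n^3/6$. Multiplying by $6/m^3$ and
letting $m\to\infty$, we get
\[
 8000\,\gamma\ge2088+(54+128)\,\gamma .
\]
Hence $\gamma\ge2088/7818=348/1303$.

Finally, \eqref{var} also shows that $\varphi(n)\ge\gamma\binom n3$ for every
$n\ge3$. Therefore
$g(n)\ge2^{\varphi(n)}\ge2^{\frac{348}{1303}\binom n3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADKP}
P.~\'Agoston, G.~Dam\'asdi, B.~Keszegh and D.~P\'alv\"olgyi,
Orientation of convex sets.
\emph{Electron. J. Combin.} \textbf{31} (2024), no.~4, Paper 4.36.

\bibitem{BT}
R.~Baber and J.~Talbot,
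Hypergraphs do jump.
\emph{Combin. Probab. Comput.} \textbf{20} (2011), 161--171.

\bibitem{BFSSS}
H.~Bergold, S.~Felsner, M.~Scheucher, F.~Schr\"oder and R.~Steiner,
Topological drawings meet classical theorems from convex geometry.
\emph{Discrete Comput. Geom.} \textbf{70} (2023), 1121--1143.
Section numbers refer to arXiv:2005.12568.

\bibitem{DN}
R.~Dotson and B.~Nagle,
Hereditary properties of hypergraphs.
\emph{J. Combin. Theory Ser. B} \textbf{99} (2009), 460--473.

\bibitem{FF}
P.~Frankl and Z.~F\"uredi,
An exact result for $3$-graphs.
\emph{Discrete Math.} \textbf{50} (1984), 323--328.

\bibitem{HJS}
H.~Hatami, S.~Janson and B.~Szegedy,
Graph properties, graph limits, and entropy.
\emph{J. Graph Theory} \textbf{87} (2018), 208--229.

\bibitem{Knuth}
D.~E.~Knuth,
\emph{Axioms and Hulls}.
Lecture Notes in Computer Science 606, Springer, Berlin, 1992.

\bibitem{PS}
H.~J.~Pr\"omel and A.~Steger,
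Excluding induced subgraphs III: a general asymptotic.
\emph{Random Structures Algorithms} \textbf{3} (1992), 19--31.

\bibitem{RT}
P.~Raghavendra and N.~Tan,
Approximating CSPs with global cardinality constraints using SDP hierarchies.
\emph{Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms} (2012), 373--387.

\bibitem{Terry}
C.~Terry,
Structure and enumeration theorems for hereditary properties in finite
relational languages.
\emph{Ann. Pure Appl. Logic} \textbf{169} (2018), 413--449.

\end{thebibliography}

\end{document}
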